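\documentclass[a4paper,11pt]{article}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand\ket[1]{{|#1\rangle}}
\newcommand\bbra[1]{{\langle\!\langle#1|}}
\newcommand\kket[1]{{|#1\rangle\!\rangle}}
\newcommand\bA{\mathbb{A}}
\newcommand\bS{\mathbb{S}}
\newcommand\bF{\mathbb{F}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cV{\mathcal{V}}
\newcommand\bx{\mathbf{x}}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\begin{center}
{\LARGE\sffamily Matrix product formula for Koornwinder polynomials\\[4pt]
from detailed balance in the open ASEP}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
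Finn and Vanicat constructed a twice deformed ground state of the open ASEP as a matrix product, and showed that
its components add up to the Koornwinder polynomial of a rectangular partition. We give a short and elementary
proof of this theorem. An average over signed permutations of the variables cancels the particle currents, so
that the averaged ground state obeys detailed balance. Koornwinder's difference equation is then the average of
the equation at the left boundary. Neither Hecke algebras nor non-symmetric Koornwinder polynomials are needed.
\end{abstract}

\section{Introduction}

The stationary state of the asymmetric simple exclusion process (ASEP) with open boundaries has two algebraic
descriptions. One is a matrix product \cite{DEHP,Sandow}, which was later extended to treat the fluctuations of
the current \cite{GLMV,Lazarescu}. The other is in terms of Koornwinder polynomials \cite{Cantini,CGGW}. Finn and
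Vanicat \cite{FV} brought the two together. For each $m\ge1$ they gave a matrix product solution of the boundary
$q$KZ equations on $N$ sites, and proved that the sum of its components is the symmetric Koornwinder polynomial
$P_{(m^N)}$.

Their proof, also presented in \cite{Vanicat}, uses Noumi's representation of the affine Hecke algebra. One
component is shown to be a joint eigenfunction of the commuting $Y$-operators, and hence a non-symmetric
Koornwinder polynomial. A basis theorem from \cite{CGGW} identifies the span of all the components, and a theorem
of Sahi \cite{Sahi} identifies the symmetric element of that span. He and Wheeler \cite{HW} have recently
rewritten the result as a bounded sum of skew Hall--Littlewood polynomials. The argument they outline also passes
through the non-symmetric polynomials.

Our purpose is to prove the theorem directly from the definition of $P_{(m^N)}$, which is the only thing we take
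from the literature. The main step is to show that the sum of the components of any $q$KZ solution is an
eigenfunction of Koornwinder's operator. Statements of this kind belong to the Cherednik--Matsuo correspondence
\cite{Cherednik,Kato,Stokman}, which is established with Hecke algebras and was applied to the open spin chain in
\cite{SV}. Here we obtain what is needed from one residue computation and the detailed balance condition for the
ASEP. We also shorten the verification that the matrix product is a solution. As in \cite{FV} we proceed one
layer at a time, but the intertwining identities are replaced by the action of a single oscillator on a few
explicit vectors, and all computations can be displayed.

The next two subsections fix the notation. In section~\ref{sec:ground} we derive the difference equation from the
$q$KZ equations. In section~\ref{sec:mp} we treat the matrix product and arrive at the main result,
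Theorem~\ref{thm:main}. Appendix~\ref{app} shows that the matrix product is well defined.

\subsection{The ASEP and its integrable structure}

A configuration of the ASEP is a word $\bm\tau\in\{0,1\}^N$, where $\tau_i=1$ marks a particle at site $i$.
Particles hop right and left at rates in the ratio $t:1$. They enter and leave at site $1$ in the ratio $t_0:1$,
and leave and enter at site $N$ in the ratio $t_N:1$. A fugacity $\xi\neq0$ counts the particles crossing the
left boundary. As in \cite{FV}, we work over the field
$\bF=\mathbb{C}(s^{1/2},t^{1/2},t_0^{1/2},u_0^{1/2},t_N^{1/2},u_N^{1/2})$. We put
$\sigma_j=t_j^{1/2}(u_j^{1/2}-u_j^{-1/2})$ for $j=0,N$, and define $a,b,c,d\in\bF$ by
\begin{equation*}
 a+b=s^{1/2}\sigma_0,\qquad ab=-st_0,\qquad c+d=\sigma_N,\qquad cd=-t_N.
\end{equation*}
The bulk matrix of the model, in the basis $00,01,10,11$, is
\begin{equation*}
 \check R(z)=1+\frac{z-1}{z-t}
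 \begin{pmatrix}0&0&0&0\\0&-1&t&0\\0&1&-t&0\\0&0&0&0\end{pmatrix},
\end{equation*}
and the boundary matrices, in the basis $0,1$, are
\begin{align*}
 K(x;\xi)&=1+\frac{x^2-1}{x^2-\sigma_0x-t_0}\begin{pmatrix}-t_0&\xi^{-1}\\ \xi t_0&-1\end{pmatrix},
 \\
 \overline K(x)&=1+\frac{1-x^2}{1-\sigma_Nx-t_Nx^2}\begin{pmatrix}-1&t_N\\1&-t_N\end{pmatrix}.
\end{align*}
Every column of $\check R$ and of $\overline K$ has sum $1$. To save space, we often write column vectors as
tuples.

\subsection{Koornwinder polynomials}

On functions of $\bx=(x_1,\ldots,x_N)$, let $s_i$ exchange $x_i$ and $x_{i+1}$ for $1\le i<N$, let $s_N$ replace
$x_N$ by $1/x_N$, and let $s_0$ replace $x_1$ by $s/x_1$. The operators $s_1,\ldots,s_N$ generate the group $W_0$
of signed permutations. Koornwinder's operator is
\begin{equation*}
 D=\sum_{i=1}^N\Big[g_i(\bx)(T_{s,i}-1)+g_i(\bx^{-1})(T_{s,i}^{-1}-1)\Big],
\end{equation*}
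where $T_{s,i}$ replaces $x_i$ by $sx_i$, and
\begin{equation*}
 g_i(\bx)=\frac{(1-ax_i)(1-bx_i)(1-cx_i)(1-dx_i)}{(1-x_i^2)(1-sx_i^2)}
 \prod_{j\ne i}\frac{(1-tx_i/x_j)(1-tx_ix_j)}{(1-x_i/x_j)(1-x_ix_j)}.
\end{equation*}
For $\mu\in\mathbb{Z}^N$, let $\mu^+$ be the partition with parts $|\mu_i|$. Partitions are compared in the
dominance order.

\begin{definition}[\cite{Koornwinder}]\label{def:P}
The Koornwinder polynomial $P_\lambda$ is the unique $W_0$-invariant Laurent polynomial
$\sum_{\mu^+\le\lambda}c_\mu\bx^\mu$ over $\bF$ with $c_\lambda=1$ and $DP_\lambda=d_\lambda P_\lambda$, where
\begin{equation*}
 d_\lambda=\sum_{i=1}^N\left[t_0t_Nt^{2N-i-1}(s^{\lambda_i}-1)+t^{i-1}(s^{-\lambda_i}-1)\right].
\end{equation*}
\end{definition}

For $\lambda=(m^N)$, the condition $\mu^+\le\lambda$ says that $|\mu_i|\le m$ for all $i$, and
\begin{equation}\label{eq:eigenvalue}
 d_{(m^N)}=\varepsilon(s^m),\qquad
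 \varepsilon(\xi)=\frac{1-t^N}{1-t}\,(\xi-1)\left(t_0t_Nt^{N-1}-\xi^{-1}\right).
\end{equation}

\section{Deformed ground state and detailed balance}\label{sec:ground}

\subsection{$q$KZ equations and their local solutions}

\begin{definition}
A twice deformed ground state is a vector $\ket\Psi=\sum_{\bm\tau}\psi_{\bm\tau}(\bx)\ket{\bm\tau}$ of rational
functions which satisfies the $q$KZ equations
\begin{align}
 \check R_{i,i+1}(x_{i+1}/x_i)\ket\Psi&=s_i\ket\Psi,\qquad 1\le i<N,\label{eq:bulk}\\
 \overline K_N(x_N)\ket\Psi&=s_N\ket\Psi,\label{eq:right}\\
 K_1(s^{-1/2}x_1;\xi)\ket\Psi&=s_0\ket\Psi.\label{eq:left}
\end{align}
Here the matrices act on the indicated sites, and the $s_i$ act only on the variables.
\end{definition}

Taken one at a time, the equations \eqref{eq:bulk} and \eqref{eq:right} are easy to solve. In the following lemma
the components of $f$ may take values in any vector space over $\bF$.

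\begin{lemma}\label{lem:local}
(i) The solutions of $\check R(y/x)f(x,y)=f(y,x)$ are the combinations of
\begin{equation}\label{eq:four}
 (1,0,0,0),\qquad(0,0,0,1),\qquad(0,t,1,0),\qquad(0,y,x,0)
\end{equation}
with coefficients symmetric in $x$ and $y$.

(ii) The solutions of $\overline K(x)f(x)=f(1/x)$ are the combinations of
\begin{equation*}
 p_1=(t_N,1),\qquad p_2=(x^{-1}-\sigma_N,\,x)
\end{equation*}
with coefficients invariant under $x\to1/x$.
\end{lemma}

\begin{proof}
The listed vectors are solutions: the constant ones are fixed, $\check R(y/x)$ adds $(y-x)(0,-1,1,0)$ to
$(0,y,x,0)$, and $\overline K(x)$ adds $(x^{-1}-x)(-1,1)$ to $p_2$. In each case they form a basis over the
rational functions. When $f$ is expanded in this basis, the equation says exactly that the coefficients are
invariant.
\end{proof}

In particular, the currents of a ground state factorise:
\begin{align}
 \psi_{\ldots01\ldots}-t\,\psi_{\ldots10\ldots}
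   &=(x_{i+1}-tx_i)\times(\text{$s_i$-invariant}),\label{eq:Ji}\\
 \psi_{\ldots0}-t_N\psi_{\ldots1}
   &=x_N^{-1}(1-cx_N)(1-dx_N)\times(\text{$s_N$-invariant}).\label{eq:JN}
\end{align}
The sites shown are $i,i+1$ in the first line and $N$ in the second.

\subsection{Averaging over signed permutations}

We now introduce an average which annihilates these currents. For $1\le k\le N$, put
\begin{equation*}
 h_k=\frac{(x_k-c)(x_k-d)}{x_k^2-1}\prod_{j>k}\frac{(x_k-tx_j)(x_k-t/x_j)}{(x_k-x_j)(x_k-1/x_j)},
 \qquad
 \kappa_k=\frac{1-t^k}{1-t}\,(1+t_Nt^{k-1}),
\end{equation*}
and define
\begin{equation*}
 \cE f=\frac1{\kappa_1\cdots\kappa_N}\sum_{\pi\in W_0}\pi(h_1\cdots h_N\,f).
\end{equation*}
This is the Hall--Littlewood symmetriser of type $BC$ (see \cite{Venkateswaran}), and the next lemma is a form of
Macdonald's identity for the Poincar\'e polynomial \cite{Macdonald}. Let $G_k$ be the group of signed
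permutations of $x_k,\ldots,x_N$. Thus $G_1=W_0$, the group $G_{N+1}$ is trivial, and $h_k$ is
$G_{k+1}$-invariant.

\begin{lemma}\label{lem:average}
If $f$ is $G_2$-invariant, then
\begin{equation}\label{eq:coset}
 \sum_{\pi\in W_0/G_2}\pi(h_1f)=\kappa_N\,\cE f.
\end{equation}
If $f$ is $W_0$-invariant, then $\cE f=f$.
\end{lemma}

\begin{proof}
Let $n=N-k+1$, and consider
\begin{equation*}
 F(z)=\frac{(z-c)(z-d)}{z(z^2-t)}\prod_{j=k}^N\frac{(z-tx_j)(z-t/x_j)}{(z-x_j)(z-1/x_j)}.
\end{equation*}
The residue at $x_k$ is $(1-t)h_k$, and the residues at the $2n$ points $x_j^{\pm1}$ are its images under
$G_k/G_{k+1}$. The residue at $0$ is $t_Nt^{2n-1}$. At $z=\pm t^{1/2}$ each factor of the product equals $t$, so
these two residues add up to $(t-t_N)t^{n-1}$. Since $F(z)\sim1/z$ at infinity, the finite residues have sum $1$.
Therefore
\begin{equation*}
 \sum_{\pi\in G_k/G_{k+1}}\pi h_k=\frac{1-t_Nt^{2n-1}-(t-t_N)t^{n-1}}{1-t}=\kappa_n.
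\end{equation*}
Now carry out the sum defining $\cE f$ in stages, over $G_N/G_{N+1}$, then $G_{N-1}/G_N$, and so on. As long as
$f$ is $G_k$-invariant, the sum over $G_k/G_{k+1}$ replaces $h_k$ by $\kappa_{N-k+1}$. This gives both claims.
\end{proof}

\begin{lemma}\label{lem:balance}
The average of a ground state satisfies detailed balance in the bulk and at the right boundary:
\begin{equation*}
 \cE\psi_{\ldots01\ldots}=t\,\cE\psi_{\ldots10\ldots},\qquad
 \cE\psi_{\ldots0}=t_N\,\cE\psi_{\ldots1}.
\end{equation*}
Consequently,
\begin{equation}\label{eq:product}
 \cE\psi_{\bm\tau}=\cE\psi_{0\ldots0}\prod_{i=1}^N\left(t_Nt^{N-i}\right)^{-\tau_i}.
\end{equation}
\end{lemma}

\begin{proof}
For $i<N$, the weight $h_1\cdots h_N$ is $(x_i-tx_{i+1})/(x_i-x_{i+1})$ times an $s_i$-invariant function. It is
also $h_N$ times an $s_N$-invariant function. Up to invariant factors, its products with the currents
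\eqref{eq:Ji} and \eqref{eq:JN} are therefore
\begin{equation*}
 \frac{(x_i-tx_{i+1})(x_{i+1}-tx_i)}{x_i-x_{i+1}},
 \qquad
 \frac{(1-cx_N)(1-dx_N)(1-c/x_N)(1-d/x_N)}{x_N-1/x_N}.
\end{equation*}
These change sign under $s_i$ and $s_N$ respectively, so the sums over $W_0$ vanish. To obtain
\eqref{eq:product}, move the particles of $\bm\tau$ out through the right boundary, beginning with the rightmost.
\end{proof}

\subsection{The difference equation}

\begin{proposition}\label{prop:D}
For any $\xi$ and any twice deformed ground state, the sum $\cZ=\sum_{\bm\tau}\psi_{\bm\tau}$ is $W_0$-invariant
and satisfies $D\cZ=\varepsilon(\xi)\cZ$.
\end{proposition}

\begin{proof}
Split the sum as $\cZ=\cZ_0+\cZ_1$ according to the value of $\tau_1$. Since the columns of $\check R$ and
$\overline K$ have sum $1$, equations \eqref{eq:bulk} and \eqref{eq:right} show that $\cZ$ is $W_0$-invariant and
that $\cZ_0$, $\cZ_1$ are $G_2$-invariant. Put $\theta=t_Nt^{N-1}$. We have $\cE\cZ_0=\theta\,\cE\cZ_1$ by
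\eqref{eq:product}, and $\cE\cZ_0+\cE\cZ_1=\cZ$ by Lemma~\ref{lem:average}. Hence
\begin{equation}\label{eq:density}
 \cE\cZ_0=\frac{\theta}{1+\theta}\,\cZ,\qquad \cE\cZ_1=\frac1{1+\theta}\,\cZ.
\end{equation}
Adding up the components of \eqref{eq:left} gives
\begin{equation*}
 s_0\cZ-\cZ=\frac{x_1^2-s}{(x_1-a)(x_1-b)}\,(\xi-1)\left(t_0\cZ_0-\xi^{-1}\cZ_1\right).
\end{equation*}
The fraction is $h_1/g_1(\bx^{-1})$, and $s_0\cZ=T_{s,1}^{-1}\cZ$ by $W_0$-invariance. Thus
\begin{equation*}
 g_1(\bx^{-1})(T_{s,1}^{-1}-1)\cZ=(\xi-1)\,h_1\left(t_0\cZ_0-\xi^{-1}\cZ_1\right).
\end{equation*}
The $2N$ images of the left-hand side under $W_0/G_2$ are the $2N$ terms of $D\cZ$. Summing them, and using
\eqref{eq:coset} and \eqref{eq:density} on the right, we find
\begin{equation*}
 D\cZ=(\xi-1)\,\kappa_N\,\frac{t_0\theta-\xi^{-1}}{1+\theta}\,\cZ=\varepsilon(\xi)\cZ.\qedhere
\end{equation*}
\end{proof}

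\section{The ground state as a matrix product}\label{sec:mp}

\subsection{Definition of the matrix product}

We recall the construction of \cite{FV}, writing $\phi,\phi^\dagger$ for the operators called $a,a^\dagger$
there. Together with an operator $S$, they obey
\begin{equation}\label{eq:osc}
 \phi\phi^\dagger-t\phi^\dagger\phi=1-t,\qquad
 S\phi=s^{-1/2}\phi S,\qquad S\phi^\dagger=s^{1/2}\phi^\dagger S.
\end{equation}
There are four boundary vectors, with
\begin{equation}\label{eq:vectors}
\begin{aligned}
 \phi\kket v&=(t_N\phi^\dagger-\sigma_N)\kket v,&\qquad
 (\phi-1)\kket{\widetilde v}&=t_N(\phi^\dagger-1)\kket{\widetilde v},\\
 \bbra w\phi^\dagger&=\bbra w(t_0\phi-\sigma_0),&
 \bbra{\widetilde w}(\phi^\dagger-1)&=t_0\bbra{\widetilde w}(\phi-1).
\end{aligned}
\end{equation}
Fix $m\ge1$, and take $2m-1$ commuting copies of this algebra, labelled by a subscript $k=1,\ldots,2m-1$. Let
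$\bbra W$ and $\kket V$ be the product vectors made of $\bbra w$, $\kket v$ in the odd copies and
$\bbra{\widetilde w}$, $\kket{\widetilde v}$ in the even copies. Set
\begin{equation*}
 \bS=\prod_{k=1}^{2m-1}(S_k)^k,\qquad
 M(x)=\begin{pmatrix}x^{-1}&\phi\\ \phi^\dagger&x\end{pmatrix},
\end{equation*}
and, with the arguments $x$ and $1$ alternating,
\begin{equation}\label{eq:A}
 \bA(x)=\begin{pmatrix}A_0(x)\\A_1(x)\end{pmatrix}
 =M_{2m-1}(x)M_{2m-2}(1)\cdots M_2(1)M_1(x)\begin{pmatrix}1\\1\end{pmatrix}.
\end{equation}

\begin{definition}
The vector $\ket{\Psi^{(m)}}$ has components
\begin{equation}\label{eq:psi}
 \psi^{(m)}_{\bm\tau}(\bx)=
 \frac{\bbra W\,\bS\,A_{\tau_1}(x_1)\cdots A_{\tau_N}(x_N)\kket V}{\bbra W\,\bS\,\kket V}.
\end{equation}
\end{definition}

This is the vector of \cite[Proposition 3.3]{FV}: the factors called $L(x)$ there are the pairs
$M_{2j+1}(x)M_{2j}(1)$, and $b(x)$ is $M_1(x)$ applied to $(1,1)$. By Appendix~\ref{app}, the denominator is
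non-zero and \eqref{eq:psi} is a Laurent polynomial over $\bF$.

A second form of \eqref{eq:A} will be useful. With $\Gamma(x)=\operatorname{diag}(1,x)$ we have
$M(x)=x^{-1}\Gamma(x)M(1)\Gamma(x)$, and so
\begin{equation}\label{eq:Aell}
 \bA(x)=x^{-m}\,\ell_{2m-1}(x)\cdots\ell_1(x)\begin{pmatrix}1\\x\end{pmatrix},
 \qquad
 \ell(x)=\Gamma(x)M(1)=\begin{pmatrix}1&\phi\\x\phi^\dagger&x\end{pmatrix}.
\end{equation}

\begin{example}
For $m=1$ we have $\bA(x)=(x^{-1}+\phi,\,x+\phi^\dagger)$. Write
$\langle B\rangle=\bbra wSB\kket v/\bbra wS\kket v$. The relations above give
$\langle\phi\rangle=-cd\langle\phi^\dagger\rangle-c-d$ and
$\langle\phi^\dagger\rangle=-ab\langle\phi\rangle-a-b$. On one site, therefore,
\begin{equation*}
 \psi^{(1)}_0+\psi^{(1)}_1=x+x^{-1}-\frac{(a+b)(1-cd)+(c+d)(1-ab)}{1-abcd},
\end{equation*}
which is the monic Askey--Wilson polynomial of degree one.
\end{example}

\subsection{Exchange relations}

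We check that each oscillator carries the local solutions of Lemma~\ref{lem:local} along the product. The symbol
$\otimes$ refers to two neighbouring sites, so that $\bA(x)\otimes\bA(y)$ has entries $A_\tau(x)A_{\tau'}(y)$.

\begin{lemma}\label{lem:bulk}
We have $\check R(y/x)\,\bA(x)\otimes\bA(y)=\bA(y)\otimes\bA(x)$.
\end{lemma}

\begin{proof}
The vector $(xy)^{-m}(1,y,x,xy)$ is a solution as in Lemma~\ref{lem:local}(i). Since different copies commute,
\eqref{eq:Aell} reduces the claim to showing that
\begin{equation*}
 \ell(x)\otimes\ell(y)=\begin{pmatrix}
 1&\phi&\phi&\phi^2\\
 y\phi^\dagger&y&y\phi\phi^\dagger&y\phi\\
 x\phi^\dagger&x\phi^\dagger\phi&x&x\phi\\
 xy(\phi^\dagger)^2&xy\phi^\dagger&xy\phi^\dagger&xy
 \end{pmatrix}
\end{equation*}
sends the four vectors \eqref{eq:four} to solutions. The first and last entries of each image are symmetric in
$x,y$. By the first relation in \eqref{eq:osc}, the middle pairs of entries are, in order,
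\begin{equation*}
 \phi^\dagger\binom yx,\qquad \phi\binom yx,\qquad(1+t\phi^\dagger\phi)\binom yx,\qquad
 (x+y)\binom yx+xy(\phi^\dagger\phi-1)\binom t1.
\end{equation*}
All four images have the required form.
\end{proof}

\begin{lemma}\label{lem:boundary}
We have
\begin{equation*}
 \overline K(x)\bA(x)\kket V=\bA(1/x)\kket V,\qquad K(x;1)\bbra W\bA(x)=\bbra W\bA(1/x).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\cV$ be the space of solutions in Lemma~\ref{lem:local}(ii), and put
$Q=\left(\begin{smallmatrix}0&t_N\\1&0\end{smallmatrix}\right)$. Then $\cV'=Q\cV$ consists of the combinations,
with invariant coefficients, of
\begin{equation*}
 p_1'=(1,1),\qquad p_2'=(t_Nx,\,x^{-1}-\sigma_N).
\end{equation*}
As $Q^2=t_N$, the matrix $Q$ exchanges $\cV$ and $\cV'$. The first line of \eqref{eq:vectors} gives
\begin{align*}
 M(x)\kket v&=\left[\begin{pmatrix}x^{-1}&-\sigma_N\\0&x\end{pmatrix}+\phi^\dagger Q\right]\kket v,\\
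 M(1)\kket{\widetilde v}&=\left[\begin{pmatrix}1&1\\1&1\end{pmatrix}+(\phi^\dagger-1)Q\right]\kket{\widetilde v}.
\end{align*}
The triangular matrix sends $p_1'$ to $p_2$ and $p_2'$ to $p_1-\sigma_Np_2$. The matrix of ones sends $p_1$ to
$(1+t_N)p_1'$ and $p_2$ to $(x+x^{-1}-\sigma_N)p_1'$. So the odd factors of \eqref{eq:A} take $\cV'$ to $\cV$,
and the even factors take $\cV$ to $\cV'$. The product starts from $p_1'\in\cV'$ and ends with an odd factor.
Hence $\bA(x)\kket V\in\cV$, which is the first identity.

The second is its mirror image. Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The matrix
$JM(1/x)J$ is $M(x)$ with $\phi$ and $\phi^\dagger$ exchanged, and $J$ fixes $(1,1)$. By the second line of
\eqref{eq:vectors}, the same argument applies to $J\bbra W\bA(1/x)$, with $t_0,\sigma_0$ in place of
$t_N,\sigma_N$. This replacement turns $\overline K(x)$ into $JK(1/x;1)J$, as required.
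\end{proof}

Both deformations come from moving $\bS$ past the first site. The resulting rescaling of $x_1$ is also used, in
the language of vertex models, in \cite{HW}.

\begin{lemma}\label{lem:twist}
We have $\bS\,\bA(x)=s^{-m/2}\,\Gamma(s^m)\,\bA(s^{-1/2}x)\,\bS$.
\end{lemma}

\begin{proof}
Put $y=s^{-1/2}x$. By \eqref{eq:osc},
\begin{equation*}
 S^k\ell(x)=\Gamma(s^{(k+1)/2})\,\ell(y)\,\Gamma(s^{-k/2})\,S^k.
\end{equation*}
In the product \eqref{eq:Aell}, the diagonal matrices between successive factors cancel. The leftmost one is
$\Gamma(s^m)$, the rightmost one turns $(1,x)$ into $(1,y)$, and $x^{-m}=s^{-m/2}y^{-m}$.
\end{proof}

\subsection{Rectangular Koornwinder polynomials}

We can now prove the result of Finn and Vanicat.

\begin{theorem}[Theorems 3.8 and 3.14 of \cite{FV}]\label{thm:main}
Let $m,N\ge1$.
\begin{enumerate}
\item The vector $\ket{\Psi^{(m)}}$ solves the $q$KZ equations \eqref{eq:bulk} -- \eqref{eq:left} with $\xi=s^m$.
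\item The component $\psi^{(m)}_{\bm\tau}$ is $\prod_ix_i^{(2\tau_i-1)m}$ plus a combination of monomials
$\bx^\mu$ with $\mu^+<(m^N)$.
\item The components add up to the Koornwinder polynomial:
\begin{equation*}
 \sum_{\bm\tau}\psi^{(m)}_{\bm\tau}(\bx)=P_{(m^N)}(\bx).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{lem:bulk} and \ref{lem:boundary} give \eqref{eq:bulk} and \eqref{eq:right}. For \eqref{eq:left}, put
$\xi=s^m$ and $y=s^{-1/2}x$, and note that $K(y;\xi)\Gamma(\xi)=\Gamma(\xi)K(y;1)$. Lemmas \ref{lem:twist} and
\ref{lem:boundary} then give
\begin{align*}
 K(y;\xi)\bbra W\bS\,\bA(x)&=s^{-m/2}\,\Gamma(\xi)K(y;1)\bbra W\bA(y)\,\bS\\
 &=s^{-m/2}\,\Gamma(\xi)\bbra W\bA(1/y)\,\bS=\bbra W\bS\,\bA(s/x).
\end{align*}
This proves the first part.

In \eqref{eq:A}, the power $x^{-m}$ arises only by choosing the upper left entry of every matrix, and $x^m$ only
by choosing the lower right entry. So $A_0(x)-x^{-m}$ and $A_1(x)-x^m$ contain only powers $x^j$ with $|j|<m$.
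Substitution in \eqref{eq:psi} proves the second part.

By the second part, the sum of the components contains only monomials with $\mu^+\le(m^N)$, and $\bx^{(m^N)}$ has
coefficient $1$. By Proposition~\ref{prop:D} and \eqref{eq:eigenvalue}, the sum is a $W_0$-invariant
eigenfunction of $D$ with eigenvalue $d_{(m^N)}$. These are the conditions of Definition~\ref{def:P}.
\end{proof}

The recursion on $m$ in which \cite[Theorem 3.8]{FV} is phrased is formula \eqref{eq:psi} with the copies $2m-1$
and $2m-2$ contracted separately from the others.

\appendix

\section{Existence of the matrix product}\label{app}

We use the same Fock representation as \cite{FV}, with basis $\kket j$, $j\ge0$, and
\begin{equation*}
 \phi\kket j=(1-t^j)\kket{j-1},\qquad\phi^\dagger\kket j=\kket{j+1},\qquad S\kket j=s^{j/2}\kket j.
\end{equation*}
For $\bbra w=\sum_jw_j\bbra j$ and $\kket v=\sum_jv_j\kket j$, the relations \eqref{eq:vectors} read
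\begin{equation*}
 w_{j+1}=t_0(1-t^j)w_{j-1}-\sigma_0w_j,\qquad(1-t^{j+1})v_{j+1}=t_Nv_{j-1}-\sigma_Nv_j.
\end{equation*}
With $w_{-1}=v_{-1}=0$ and $w_0=v_0=1$, they determine coefficients which do not involve $s$. For $k\ge1$ and a
word $B$ in $\phi,\phi^\dagger$, the pairing $\omega(B)=\bbra wS^kB\kket v$ is therefore a formal power series in
$s^{1/2}$. The series $\omega(1)$ has constant term $1$, so it is non-zero.

We show that $\omega(B)/\omega(1)\in\bF$ by induction on the length $n$ of $B$. Work modulo the $\bF$-span of the
values of $\omega$ on shorter words. By \eqref{eq:osc} and \eqref{eq:vectors}, we may replace $\phi\phi^\dagger$
by $t\phi^\dagger\phi$, a final $\phi$ by $t_N\phi^\dagger$, and an initial $\phi^\dagger$ by $t_0s^k\phi$. The
first two rules reduce $B$ to a multiple of $(\phi^\dagger)^n$. The three together give
\begin{equation*}
 \left(1-t_0t_Nt^{n-1}s^k\right)\omega\big((\phi^\dagger)^n\big)\equiv0,\qquad n\ge1,
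\end{equation*}
which completes the induction.

The same statements hold for $\bbra{\widetilde w}$ and $\kket{\widetilde v}$, with $\sigma_0,\sigma_N$ replaced
by $t_0-1,t_N-1$. The denominator of \eqref{eq:psi} is a product of series $\omega(1)$, one for each copy, and so
it is non-zero. Each coefficient of \eqref{eq:psi} is a finite sum of products of ratios $\omega(B)/\omega(1)$,
and so it lies in $\bF$. These ratios were determined from the relations alone, so any representation in which
the denominator is non-zero gives the same vector $\ket{\Psi^{(m)}}$.

\end{document}
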